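\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Koszulness for higher local fields via Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Milnor ring of a higher local field modulo any prime is Koszul. This settles Positselski's Koszulity conjecture for higher local fields of every dimension, including the wild case, in which the prime is the residue characteristic. The proof uses quadratic Gr\"obner bases, as does Dotsenko's for the cohomology of moduli spaces of stable rational curves. We deduce that the Steinberg ideal has a linear resolution, and describe the graded group algebra of the maximal pro-$\ell$ Galois group. We also show that, in the presence of roots of unity, the Galois cohomology of a henselian discretely valued field is Koszul exactly when the Milnor ring of its residue field is.
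\end{abstract}

\maketitle

\section{Introduction}

For a field $F$ and a prime $\ell$, let $A(F)=K^M_\bullet(F)/\ell$ be the Milnor ring modulo~$\ell$. If $F$ contains a primitive $\ell$-th root of unity, the norm residue theorem of Rost and Voevodsky~\cite{Voe} identifies $A(F)$ with the Galois cohomology algebra $H^\bullet(G_F,\F_\ell)$, so that the latter is quadratic. Positselski's Koszulity conjecture predicts that $A(F)$ is in fact Koszul. It goes back to his work with Vishik~\cite{PV} from 1995; in~\cite{Pos14} it is studied without assumptions on roots of unity or on the characteristic. Koszulness determines the graded group algebra of the maximal pro-$\ell$ Galois group of $F$, and it is the algebraic form of the $K(\pi,1)$ conjecture for mixed Tate motives with finite coefficients~\cite{Pos11}.

The conjecture has been confirmed for few classes of fields. Positselski~\cite{Pos14} proved it for global fields and for one-dimensional local fields, combining class field theory with commutative Gr\"obner bases. Min\'a\v{c}, Pasini, Quadrelli and T\^an~\cite{MPQT} proved it for finitely generated Galois groups of elementary type, and stronger properties of those groups were found in~\cite{MPPT}; see~\cite{BQ} for a recent account. It is also well known that Koszulness passes from a residue field to a henselian discretely valued field when $\ell$ differs from the residue characteristic, because this only adds one generator. The wild case is of a different nature. If the residue field is imperfect of characteristic $\ell$, principal units supply infinitely many new generators, and the results on groups of elementary type do not apply. This happens already for two-dimensional local fields of mixed characteristic, and we know of no earlier treatment of it in arbitrary dimension.

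We prove that $A(K)$ is Koszul for every higher local field $K$ and every prime $\ell$ (Theorem~\ref{th:main}). When $\ell$ is odd or $-1$ is a square in $K$, we construct a quadratic Gr\"obner basis of $A(K)$. In the remaining case we reach the result through associated graded algebras.

In aiming for a quadratic Gr\"obner basis we follow Dotsenko's proof that $H^\bullet(\overline{\mathcal M}_{0,n},\mathbb Z)$ is Koszul~\cite{Dot}. He discards the customary generators in favour of ones carrying an additional grading, orders the monomials in an unusual way, and certifies the Gr\"obner basis by comparing normal monomials with a basis of independent origin. For higher local fields, the customary generators are the local parameters and the binomial units of Parshin~\cite{Par}. They generate only topologically, and rewriting in them does not terminate (Proposition~\ref{prop:bad}). We use instead generators sorted by a line in the $\F_\ell$-span of the local parameters, and an ordering that first counts the factors which are not parameters. The independent basis comes from differential forms and from the filtration of Bloch and Kato~\cite{BK}. Our normal monomials are an algebraic counterpart of the known topological bases of $K$-groups of higher local fields \cite{Par,FK}. The idea of working over the exterior algebra of the coordinate forms also occurs in Positselski's proof that closed forms in a disk make up a Koszul algebra~\cite{Pos12}.

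There are two applications. The first is that the Steinberg ideal of a higher local field has a linear resolution over the exterior algebra (Theorem~\ref{th:module}), as predicted by the module Koszulity conjecture of~\cite{Pos05}. The second is that the graded group algebra of the maximal pro-$\ell$ Galois group is quadratic (Theorem~\ref{th:group}).

The method reaches beyond higher local fields. It applies to separably closed fields of characteristic $\ell$ and to strictly henselian discretely valued fields of characteristic zero (Theorem~\ref{th:more}). We also prove that a henselian discretely valued field containing a primitive $\ell$-th root of unity satisfies the conjecture if and only if its residue field does, whatever that residue field may be (Theorem~\ref{th:residue}). We do not prove the conjecture for arbitrary fields; the obstacle for function fields is explained at the end of the paper.

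Throughout, algebras are graded-commutative, non-negatively graded and connected, and their components may be infinite-dimensional. Modules are graded right modules, and $M(-1)$ is $M$ with degrees raised by one. Unadorned tensor products are taken over the prime field of coefficients, with the usual sign rule. We write $\Lambda(V)$ for the exterior algebra of a vector space $V$ placed in degree one.

\section{Recollections}

This section collects three descriptions of Milnor rings, together with the facts on Gr\"obner bases that we need. General references are \cite{FK,GS} for the former and \cite{PP} for the latter.

\subsection{Descriptions of the Milnor ring}

\subsubsection{Milnor's presentation}
The algebra $A(F)$ is generated by $A_1(F)=F^\times/F^{\times\ell}$, subject to the Steinberg relations $\{x\}\{1-x\}=0$. One writes $\{x,y\}$ for $\{x\}\{y\}$. This algebra is graded-commutative and satisfies $\{x\}^2=\{-1\}\{x\}$, so all squares of elements of degree one vanish if $\ell$ is odd or $-1$ is a square in~$F$. For a finite field, $A(F)$ vanishes in degrees above one.

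Let $K$ be a henselian discretely valued field with uniformiser $\pi$ and residue field $k$ of characteristic different from $\ell$. Principal units are then $\ell$-th powers, $A(k)$ is a subalgebra of $A(K)$, and \cite[\S2]{Mil}
\begin{equation}\label{eq:tame}
A(K)=A(k)\oplus A(k)\{\pi\},\qquad \{\pi\}^2=\{-1\}\{\pi\},
\end{equation}
the second summand being a free $A(k)$-module. We call this the \emph{tame} case.

A \emph{higher local field} of dimension $n$ is a field $K=K_n$ with a sequence $K_n,\ldots,K_0$ in which $K_0$ is finite and each $K_i$, $i\ge1$, is a complete discretely valued field with residue field $K_{i-1}$. If $K_r$ has positive characteristic, then $K_r\cong\F_q((t_1))\cdots((t_r))$.

\subsubsection{Logarithmic forms}\label{sec:forms}
Let $k$ be a field of characteristic $p=\ell$. Denote by $\Omega$ its absolute de Rham algebra, by $Z$ and $B$ the closed and the exact forms, and by $C\colon Z\to\Omega$ the Cartier operator. The map $C$ is surjective with kernel $B$. It is multiplicative, fixes the forms $\dlog x$, and satisfies $C(b^pz)=bC(z)$ for $b\in k$. The theorem of Bloch, Gabber and Kato \cite[Th.~2.1]{BK} states that $\{x\}\mapsto\dlog x$ defines an isomorphism
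\[
A(k)\cong\nu:=\ker(1-C\colon Z\to\Omega).
\]
Both $d$ and $C$ are maps of right $\nu$-modules.

Choose a $p$-basis $(t_i)$ of $k$. Let $V$ be the $\F_p$-span of the forms $\theta_i=\dlog t_i$, and put $\Lambda=\Lambda(V)$. For $a=\sum a_i\theta_i\in V$, set $k_a=k^p\prod t_i^{a_i}$. Then
\[
k=\bigoplus_{a\in V}k_a,\qquad \Omega=k\otimes\Lambda,
\]
and $d$ acts on $k_a\otimes\Lambda$ as left multiplication by $a$. For $a\ne0$, the kernel and the image of this multiplication on $\Lambda$ are both $a\Lambda$. Therefore
\begin{equation}\label{eq:ZB}
B=\bigoplus_{a\ne0}k_a\otimes a\Lambda,\qquad Z=(k^p\otimes\Lambda)\oplus B,\qquad C(x^p\otimes\lambda)=x\otimes\lambda .
\end{equation}

\subsubsection{The Bloch--Kato filtration}\label{sec:BK}
Let $K$ be a henselian discretely valued field of characteristic zero whose residue field $k$ has characteristic $p=\ell$. Let $\mathcal O$ be its ring of integers, $\pi$ a uniformiser, $e$ the valuation of $p$, and $e'=pe/(p-1)$. Put $U^0=A(K)$. For $s\ge1$, let $U^s$ be the ideal generated by the classes of elements of $1+\pi^s\mathcal O$, and put $\gr^s=U^s/U^{s+1}$. We adjoin an exterior variable $\theta_0$ and set
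\[
R=\nu\otimes\Lambda(\theta_0),\qquad D=\Omega\otimes\Lambda(\theta_0).
\]
The following is due to Bloch and Kato \cite[\S\S4--5]{BK}; see also \cite{Kato} and \cite[Part~I, Appendix to \S2]{FK}.

\begin{proposition}\label{prop:BK}
We have $U^sU^{s'}\subseteq U^{s+s'}$, and $U^s=0$ for $s>e'$. There is an algebra isomorphism $A(K)/U^1\cong R$ sending $\{\pi\}$ to $\theta_0$ and the class of a unit $x$ to $\dlog\bar x$. For $s\ge1$, there is a surjection of $R$-modules $\rho_s\colon D(-1)\to\gr^s$ sending $x\in k$ to $\{1+\pi^s\tilde x\}$, where $\tilde x$ is any lift of $x$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $s<e'$ and $p\nmid s$, then $\rho_s$ restricts to a bijection on $\Omega$;
\item if $s<e'$ and $p\mid s$, then $\ker\rho_s=Z\otimes\Lambda(\theta_0)$;
\item if $s=e'$, then $\ker\rho_s=\bigl((1+cC)Z\bigr)\otimes\Lambda(\theta_0)$, where $c\in k^\times$ is the residue class of $p\pi^{-e}$.
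\end{enumerate}
\end{proposition}

The first two cases can be merged. Extend $d$ to $D$ by $d\theta_0=0$, and let $d_s(\omega)=d\omega+s\theta_0\omega$. This map is $R$-linear, and it acts on $k_a\otimes\Lambda(V\oplus\F_p\theta_0)$ as left multiplication by $a+s\theta_0$. We claim that
\begin{equation}\label{eq:gr}
\gr^s\cong(D/\ker d_s)(-1)\qquad\text{for }0<s<e'.
\end{equation}
For $p\mid s$ this is (ii). Suppose that $p\nmid s$. Then $\ker d_s=\im d_s$ and $D=\Omega+\im d_s$. The Steinberg relation $\{1+\pi^s\tilde x,-\pi^s\tilde x\}=0$ says that $\rho_s(d_sx)=0$ for $x\in k$. Since $k$ generates $D$ over $R$, the map $\rho_s$ kills $\im d_s$, and (i) shows that it kills nothing else.

\subsection{Gr\"obner methods}

An algebra $A$ over a field $\F$ is \emph{Koszul} if $\Tor_i^A(\F,\F)_j=0$ for $j\ne i$. The subscript $j$ is the internal degree; vanishing for $j<i$ is automatic.

Suppose that $A$ is an $\F_\ell$-algebra generated by a set of elements of degree one. We view it as a quotient of the exterior algebra on that set if $\ell$ is odd, and of the polynomial algebra if $\ell=2$. An ordering of the commutative monomials of each degree is \emph{admissible} if it is a well-ordering compatible with multiplication. Given a set of relations, a non-zero monomial is \emph{normal} if none of their leading monomials divides it. Normal monomials always span $A$, and the relations form a \emph{Gr\"obner basis} precisely when the normal monomials are linearly independent.

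The next statement is standard; compare \cite[Ch.~4]{PP} and \cite{Pos14}. We recall the argument because our algebras are not finitely generated.

\begin{proposition}\label{prop:GB}
An algebra $A$ is Koszul in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ has a multiplicative filtration, finite in each degree, such that $\gr A$ is Koszul;
\item $A$ has a Gr\"obner basis consisting of quadratic relations.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (ii), filter $A$ by monomials. Then $\gr A$ is a quotient of an exterior or polynomial algebra by quadratic monomials. Such an algebra is a filtered union of finitely generated ones of the same kind, so it is Koszul by Fr\"oberg's theorem~\cite{Fro}.

In both cases, the part of the bar complex of $A$ in a fixed internal degree has an exhaustive filtration indexed by a well-ordered set, and its associated graded is the corresponding part of the bar complex of $\gr A$. The leading term of an off-diagonal cycle is therefore a boundary for $\gr A$. Subtracting a boundary lowers the leading term, and this process terminates.
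\end{proof}

\section{Koszulness of the Milnor ring}

Before proving the main theorem, let us see what goes wrong with the usual generators. For $K=\F_q((t_1))((t_2))$ and $\ell$ equal to the characteristic, every class of degree two is a convergent sum of multiples of $\{t_1,t_2\}$ and of symbols $\{1+bt_1^it_2^j,t_h\}$, where $b\in\F_q$ and $h\in\{1,2\}$~\cite{Par}. One might hope to use these symbols as normal monomials. However, the sums are infinite even in the simplest instance.

\begin{proposition}\label{prop:bad}
The symbol $\{1+t_1,1+t_2\}$ is not a finite linear combination of the symbols just listed.
\end{proposition}

\begin{proof}
All these symbols come from $F=\F_q(t_1,t_2)$. The map $A(F)\to A(K)$ is injective by Section~\ref{sec:forms}, since $t_1,t_2$ is a $p$-basis of both fields. Take the tame symbol along the divisor $t_1=-1$, with values in $\F_q(t_2)^\times/p$. It sends each listed symbol to a power of $t_2$, whereas it sends $\{1+t_1,1+t_2\}$ to $(1+t_2)^{\pm1}$.
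\end{proof}

We therefore give up the binomials, and the ordering by valuation along with them. What we keep is the direction of the exponent $(i,j)$ modulo $p$.

\begin{theorem}\label{th:main}
Let $K$ be a higher local field and let $\ell$ be any prime. The algebra $A(K)$ is Koszul. If $\ell$ is odd or $-1$ is a square in $K$, it has a quadratic Gr\"obner basis.
\end{theorem}

\begin{proof}
The proof has five steps. The first describes the generators and the ordering, and shows that they yield a quadratic Gr\"obner basis once the algebra has a suitable structure as a module over an exterior algebra. The second establishes a property of Artin--Schreier equations. The third and the fourth use this property to find the required module structure, in characteristic $p$ and in mixed characteristic respectively. The last step adds the tame layers of the field.

\smallskip\noindent
\emph{Step I: generators and ordering.}

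\begin{definition}[Frame]
A module over $\Lambda=\Lambda(V)$ is \emph{elementary} if it is a direct sum of modules $(\Lambda/a\Lambda)(-1)$, where $a\in V$ depends on the summand and may be zero. A subspace $V\subseteq A_1$ is a \emph{frame} of an algebra $A$ if
\begin{itemize}
\item $v^2=0$ for all $v\in V$, and the resulting map $\Lambda(V)\to A$ is injective;
\item the module $A/\Lambda(V)$ has a finite filtration with elementary quotients.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:frame}
An $\F_\ell$-algebra with a frame has a quadratic Gr\"obner basis.
\end{lemma}

\begin{proof}
Choose a well-ordered basis $(v_i)$ of $V$. For a finite set of indices $J$, write $v_J$ for the increasing product of the $v_i$ with $i\in J$. For $a\ne0$, let $j(a)$ be the largest index occurring in $a$. The monomials $v_J$ with $j(a)\notin J$ form a basis of $\Lambda/a\Lambda$. We regard this condition on $J$ as empty when $a=0$.

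Let $\Lambda=M_0\subseteq M_1\subseteq\cdots\subseteq M_r=A$ be a filtration with elementary quotients. Decompose each $M_s/M_{s-1}$ into cyclic summands, and lift the generator of a summand $(\Lambda/a_\alpha\Lambda)(-1)$ to an element $u_\alpha\in M_s$ of degree one. By construction, the elements
\begin{equation}\label{eq:basis}
v_J\qquad\text{and}\qquad u_\alpha v_J\quad\text{with } j(a_\alpha)\notin J
\end{equation}
form a basis of $A$. Those which involve only the $u_\alpha$ chosen for $M_1,\ldots,M_s$, or no $u_\alpha$ at all, form a basis of~$M_s$.

We take the $v_i$ and the $u_\alpha$ as generators. Well-order them so that the $v_i$ come first, then the $u_\alpha$ chosen for $M_1$, then those chosen for $M_2$, and so on. To compare two monomials of the same degree, first compare the number of factors $u_\alpha$. In case of a tie, compare them lexicographically, starting from the largest factors. This ordering is admissible.

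There are three groups of quadratic relations. The first consists of the relations $v_i^2=0$, which are needed only for $\ell=2$. The second expresses each product $u_\alpha u_\beta$ in the basis \eqref{eq:basis}; we include $\alpha=\beta$ when $\ell=2$. Basis elements have at most one factor $u$, so $u_\alpha u_\beta$ is the leading monomial. For the third group, let $u_\alpha$ be chosen for $M_s$, with $a_\alpha\ne0$. Then $u_\alpha a_\alpha\in M_{s-1}$, so it is a linear combination of monomials $v_iv_{i'}$ and $u_\beta v_i$ with $u_\beta<u_\alpha$. The leading monomial of this relation is $u_\alpha v_{j(a_\alpha)}$.

The normal monomials for these relations are exactly the elements \eqref{eq:basis}. They are linearly independent, so the relations form a Gr\"obner basis.
\end{proof}

\smallskip\noindent
\emph{Step II: Artin--Schreier equations.}
Let $k$ be a field of characteristic $p$ with a $p$-basis $(t_i)$, and keep the notation of Section~\ref{sec:forms}. For a line $L\subseteq V$ and an element $c\in k^\times$, put
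\[
k_L=\bigoplus_{a\in L\setminus\{0\}}k_a,\qquad \wp_c(x)=x^p+cx .
\]
The map $\wp_c\colon k\to k$ is $\F_p$-linear.

\begin{definition}[Split $p$-basis]
The $p$-basis is \emph{split} if the following holds for every $c\in k^\times$: whenever a finite sum $\sum_L g_L$ with $g_L\in k_L$ belongs to $\wp_c(k)$, so does each $g_L$.
\end{definition}

\begin{lemma}\label{lm:split}
Suppose that $k$ has a henselian valuation $w$, with value group $\Gamma$, such that the values $w(t_i)$ are linearly independent in $\Gamma/p\Gamma$. Then the $p$-basis $(t_i)$ is split.
\end{lemma}

\begin{proof}
Fix $c$ and put $\gamma=pw(c)/(p-1)\in\Gamma\otimes\mathbb Q$.

First, every $g\ne0$ with $w(g)>\gamma$ lies in $\wp_c(k)$. Indeed, the substitution $x=gy/c$ turns $\wp_c(x)=g$ into $g^{p-1}c^{-p}y^p+y=1$. The coefficient of $y^p$ has positive value, so Hensel's lemma gives a solution.

Second, if $g=\wp_c(x)$ and $w(g)\le\gamma$, then $w(g)\in p\Gamma$. If $w(x^p)<w(cx)$, this holds because $w(g)=pw(x)$. Otherwise $(p-1)w(x)\ge w(c)$, so both $x^p$ and $cx$ have value at least $\gamma$. Then $w(g)=\gamma$, which can be rewritten as $w(g)=p\bigl(w(g)-w(c)\bigr)$.

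Third, a non-zero element of $k_a$ has value congruent to $\sum a_iw(t_i)$ modulo $p\Gamma$, and these classes are distinct for distinct $a$. Hence non-zero elements of different $k_L$ have different values, and none of those values lies in $p\Gamma$.

Now suppose that $\sum g_L\in\wp_c(k)$. By the first observation we may discard the terms of value greater than $\gamma$. If any non-zero terms remained, their sum would have value at most $\gamma$ and outside $p\Gamma$, by the third observation. This contradicts the second one.
\end{proof}

The lemma applies to $\F_q((t_1))\cdots((t_r))$ with the $p$-basis $t_1,\ldots,t_r$. The composite of its $r$ discrete valuations is henselian, and the values of the $t_i$ form a basis of its value group.

\smallskip\noindent
\emph{Step III: characteristic $p$.}
For $c\in k^\times$, let $N_c=\Omega/(1+cC)Z$.

\begin{lemma}\label{lm:charp}
If the $p$-basis of $k$ is split, then the $\Lambda$-modules $\nu/\Lambda$ and $N_c(-1)$ are elementary. In particular, $V$ is a frame of $A(k)=\nu$.
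\end{lemma}

\begin{proof}
Put $P_L=k_L\cap\wp_c(k)$ and $Q_L=k_L/P_L$. Splitness says that $\bigoplus_LQ_L$ embeds into $k/\wp_c(k)$; let $Q_0$ be a complement to its image. By \eqref{eq:ZB} we have $B=\bigoplus_Lk_L\otimes L\Lambda$. The natural map
\[
B\longrightarrow \bigl(k/\wp_c(k)\bigr)\otimes\Lambda=(Q_0\otimes\Lambda)\oplus\bigoplus_L Q_L\otimes\Lambda
\]
therefore has kernel $\bigoplus_LP_L\otimes L\Lambda$ and image $\bigoplus_LQ_L\otimes L\Lambda$.

Again by \eqref{eq:ZB}, we have $(1+cC)Z=B+\wp_c(k)\otimes\Lambda$. Thus $N_c$ is the cokernel of the map above:
\[
N_c\cong(Q_0\otimes\Lambda)\oplus\bigoplus_LQ_L\otimes(\Lambda/L\Lambda).
\]
This proves the claim about $N_c$.

Now take $c=-1$, and consider the $\Lambda$-linear endomorphism $\psi=\wp_{-1}\otimes1$ of $\Omega=k\otimes\Lambda$. For any $\omega$, the form $\omega+\psi(\omega)$ lies in $k^p\otimes\Lambda$ and is sent to $\omega$ by $C$. Since $\ker C=B$, it follows that $\omega\in\nu$ if and only if $\psi(\omega)\in B$. The kernel of $\psi$ is $\F_p\otimes\Lambda=\Lambda$, and its image is $\wp_{-1}(k)\otimes\Lambda$. Consequently
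\[
\nu/\Lambda\cong B\cap\bigl(\wp_{-1}(k)\otimes\Lambda\bigr)=\bigoplus_LP_L\otimes L\Lambda .
\]
This module is elementary because $a\Lambda\cong(\Lambda/a\Lambda)(-1)$ for $a\ne0$.
\end{proof}

\begin{example}
For $k=\F_q((t_1))((t_2))$ there are $p+1$ lines $L$. For $c=-1$, the space $P_L$ consists of the elements of $k_L$ of positive value, and the generators $u_\alpha$ of direction $L$ correspond to an algebraic basis of this uncountable space. With $\theta_1<\theta_2$, the normal quadratic monomials are $\theta_1\theta_2$, the products $u_\alpha\theta_2$ for $L=\F_p\theta_1$, and the products $u_\alpha\theta_1$ for the other $p$ lines.
\end{example}

\smallskip\noindent
\emph{Step IV: mixed characteristic.}

\begin{lemma}\label{lm:mixed}
Let $K$ be a henselian discretely valued field of characteristic zero whose residue field $k$ has characteristic $p=\ell$ and a split $p$-basis. Then the algebra $\gr A(K)=\bigoplus_{s\ge0}\gr^s$ has a frame. If $p$ is odd or $-1$ is a square in $K$, so does $A(K)$. In all cases $A(K)$ is Koszul.
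\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:BK}. Let $V'=V\oplus\F_p\theta_0$ and $\Lambda'=\Lambda(V')=\Lambda\otimes\Lambda(\theta_0)$. This is a subalgebra of $\gr^0=R$, and
\[
R/\Lambda'=(\nu/\Lambda)\otimes\Lambda(\theta_0)
\]
is an elementary $\Lambda'$-module by Lemma~\ref{lm:charp}. For $0<s<e'$, formula \eqref{eq:gr} gives
\[
\gr^s\cong\bigoplus_{a\in V,\ a+s\theta_0\ne0}k_a\otimes\bigl(\Lambda'/(a+s\theta_0)\Lambda'\bigr)(-1),
\]
which is elementary. If $e'$ is an integer, then $\gr^{e'}\cong N_c(-1)\otimes\Lambda(\theta_0)$ is elementary by Lemma~\ref{lm:charp}. All later pieces vanish. Hence $V'$ is a frame of $\gr A(K)$. Lemma~\ref{lm:frame} and both parts of Proposition~\ref{prop:GB} now show that $A(K)$ is Koszul.

Suppose that $p$ is odd or $-1$ is a square. Lift $V'$ to the span of $\{\pi\}$ and the classes $\{\tilde t_i\}$ of lifts of the $p$-basis. Squares of its elements vanish, so we obtain a map $\Lambda'\to A(K)$. It is injective even modulo $U^1$. The images of the ideals $U^s$ filter $A(K)/\Lambda'$ with quotients $R/\Lambda'$ and $\gr^s$ for $s\ge1$. Thus the lift of $V'$ is a frame.
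\end{proof}

\smallskip\noindent
\emph{Step V: tame layers and conclusion.}
Consider the tame case \eqref{eq:tame}. If $A(k)$ is Koszul, then so is $A(K)$: the filtration $A(k)\subset A(K)$ has associated graded $A(k)\otimes\Lambda(\{\pi\})$. If $\ell$ is odd or $-1$ is a square, then $A(K)$ is itself this tensor product. In that case, adjoining $\{\pi\}$ to a frame of $A(k)$ gives a frame of $A(K)$.

Now let $K=K_n$ be a higher local field, and let $p$ be the characteristic of $K_0$. Note that if $-1$ is a square in $K$, it is a square in every $K_i$.

If $\ell\ne p$, then $V=0$ is a frame of $A(K_0)$ and all layers are tame. If $\ell=p$, let $r$ be the largest index for which $K_r$ has characteristic $p$. By Lemmas~\ref{lm:split} and~\ref{lm:charp}, the algebra $A(K_r)$ has a frame. If $r<n$, then Lemma~\ref{lm:mixed} applies to $K_{r+1}$, and the remaining layers are tame.

In either case $A(K)$ is Koszul, and it has a frame when $\ell$ is odd or $-1$ is a square in $K$. Lemma~\ref{lm:frame} then supplies the quadratic Gr\"obner basis.
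\end{proof}

\section{Application to Steinberg ideals and Galois groups}

When $\ell$ is odd or $-1$ is a square in $F$, the algebra $A(F)$ is a quotient of the exterior algebra $\Lambda(F^\times/F^{\times\ell})$. The kernel is the \emph{Steinberg ideal}. In his work on Bogomolov's conjecture, Positselski~\cite{Pos05} conjectured that this ideal has a linear resolution, under assumptions on roots of unity. The one-dimensional local and global cases are treated in~\cite{Pos14}. For higher local fields, the statement follows from the existence of a frame.

\begin{theorem}\label{th:module}
Let $K$ be a higher local field, and assume that $\ell$ is odd or $-1$ is a square in $K$. Let $J$ be the Steinberg ideal in $E=\Lambda(K^\times/K^{\times\ell})$. Then $\Tor^E_i(J,\F_\ell)_j=0$ for $j\ne i+2$.
\end{theorem}

\begin{proof}
Write $A=A(K)$. Let $V$ be the frame found in the proof of Theorem~\ref{th:main}, and put $\Lambda=\Lambda(V)$. For $a\ne0$, the module $\Lambda/a\Lambda$ has the linear resolution in which every differential is multiplication by $a$. The definition of a frame therefore gives $\Tor_i^\Lambda(A,\F_\ell)_j=0$ for $j>i+1$.

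Choose a decomposition $A_1=V\oplus W$. The groups $\Tor^E(A,\F_\ell)$ are computed by the Cartan complex $A\otimes\Gamma(V)\otimes\Gamma(W)$, where $\Gamma$ denotes divided powers and $\Gamma^r$ has homological and internal degree $r$. Filtering by the degree in $\Gamma(W)$, we obtain a convergent spectral sequence that starts with $\Tor^\Lambda(A,\F_\ell)\otimes\Gamma(W)$. Hence $\Tor_i^E(A,\F_\ell)_j=0$ for $j>i+1$.

It follows that $\Tor_i^E(J,\F_\ell)=\Tor_{i+1}^E(A,\F_\ell)$ vanishes in degrees above $i+2$. It also vanishes in degrees below $i+2$, because $J$ starts in degree two.
\end{proof}

For the second application we use a theorem of Positselski and Vishik \cite{PV}; see also \cite{Pos05,MPQT}. It says that if the cohomology algebra $H^\bullet(G,\F_\ell)$ of a pro-$\ell$ group $G$ is Koszul, then the graded algebra of $\F_\ell[[G]]$, taken with respect to the closed powers of the augmentation ideal, is its quadratic dual.

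\begin{theorem}\label{th:group}
Let $K$ be a higher local field containing a primitive $\ell$-th root of unity. Let $G$ be its maximal pro-$\ell$ Galois group, and let $I$ be the augmentation ideal of $\F_\ell[[G]]$. Then the algebra $\bigoplus_rI^r/I^{r+1}$ is topologically quadratic. Explicitly, put $A_1=K^\times/K^{\times\ell}$, and let $S\subseteq A_1\otimes A_1$ be the span of the tensors $\{x\}\otimes\{1-x\}$. For $r\ge2$, the group $I^r/I^{r+1}$ is the Pontryagin dual of
\[
\bigcap_{i=0}^{r-2}A_1^{\otimes i}\otimes S\otimes A_1^{\otimes(r-2-i)} .
\]
\end{theorem}

\begin{proof}
The norm residue theorem gives $H^\bullet(G,\F_\ell)\cong H^\bullet(G_K,\F_\ell)\cong A(K)$; see \cite[\S1.2]{MPPT}. This algebra is Koszul by Theorem~\ref{th:main}, and $S$ is its space of quadratic relations. The theorem quoted above completes the proof.
\end{proof}

The space of defining relations of this graded algebra is dual to $A_2(K)$. When $\ell$ is odd or $-1$ is a square, there is thus one topological relation for each quadratic monomial in \eqref{eq:basis}. For a finite extension of $\mathbb Q_\ell$, this is the single relation of a Demushkin group.

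\section{Generalisations}

The proof of Theorem~\ref{th:main} used little about the residue field beyond the existence of a split $p$-basis. Let us record what else it gives.

\begin{theorem}\label{th:more}
Let $k$ be a field of characteristic $p=\ell$. Suppose that $k$ is separably closed, or that $[k:k^p]\le p$, or that $k$ satisfies the hypothesis of Lemma~\ref{lm:split}. Then $A(k)$ has a quadratic Gr\"obner basis, and $A(K)$ is Koszul for every henselian discretely valued field $K$ of characteristic zero with residue field $k$.
\end{theorem}

\begin{proof}
If $k$ is separably closed, every $\wp_c$ is surjective. If $[k:k^p]\le p$, there is at most one line $L$. Thus $k$ has a split $p$-basis in all three cases, and Lemmas~\ref{lm:frame}, \ref{lm:charp} and~\ref{lm:mixed} apply.
\end{proof}

Together with \eqref{eq:tame}, this proves the Koszulity conjecture, at every prime, for all strictly henselian discretely valued fields of characteristic zero.

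For a general residue field we have no Gr\"obner basis. Nevertheless, one can replace the exterior algebra of a frame by the whole Milnor ring of the residue field. This leads to a complete reduction.

\begin{theorem}\label{th:residue}
Let $K$ be a henselian discretely valued field containing a primitive $\ell$-th root of unity, and let $k$ be its residue field. Then $H^\bullet(G_K,\F_\ell)\cong A(K)$ is Koszul if and only if $A(k)$ is Koszul.
\end{theorem}

\begin{proof}
In the tame case, one implication was proved in Step V. For the other, note that $\{\pi\}\mapsto0$ makes $A(k)$ a retract of $A(K)$, so that $\Tor^{A(k)}(\F_\ell,\F_\ell)$ is a direct summand of $\Tor^{A(K)}(\F_\ell,\F_\ell)$.

Assume from now on that $k$ has characteristic $p=\ell$, and use the notation of Section~\ref{sec:BK}. For $m\ge0$, call a non-negatively graded module $M$ \emph{$m$-linear} if $\Tor_i(M,\F_p)_j=0$ whenever $i\le m$ and $j>i$. By the K\"unneth formula, $\F_p$ is $m$-linear over $\nu$ if and only if it is $m$-linear over $R=\nu\otimes\Lambda(\theta_0)$.

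The first lemma uses Herzog's argument for algebra retracts~\cite{Her}.

\begin{lemma}\label{lm:omega}
If $\F_p$ is $m$-linear over $\nu$, then so is $\Omega$.
\end{lemma}

\begin{proof}
Consider the $k$-algebra $S=k\otimes\nu$. Multiplication is a surjection $S\to\Omega$. A $p$-basis provides an algebra section $\sigma\colon\Omega=k\otimes\Lambda\to S$.

Let $P$ and $Q$ be free $S$-resolutions of $k$ and of $\Omega$. Since $S$ is graded-commutative, $P\otimes_SQ$ is a complex of $S$-modules. It is quasi-isomorphic as such to both $P\otimes_S\Omega$ and $k\otimes_SQ$. Restrict these complexes along $\sigma$. The first becomes a complex of free $\Omega$-modules, with its usual action. On the second, forms of positive degree act by zero. Taking the derived tensor product with $k$ over $\Omega$, we obtain a bigraded isomorphism
\[
\Tor^S(k,k)\cong\Tor^S(k,\Omega)\otimes_k\Tor^\Omega(k,k).
\]
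Thus $\Tor^\nu(\Omega,\F_p)\cong\Tor^S(k,\Omega)$ embeds into $\Tor^S(k,k)=k\otimes\Tor^\nu(\F_p,\F_p)$.
\end{proof}

\begin{lemma}\label{lm:pieces}
If $\F_p$ is $m$-linear over $\nu$, then $\Tor_i^R(\gr^s,\F_p)_j=0$ for all $s\ge1$, $i\le m$ and $j>i+1$.
\end{lemma}

\begin{proof}
Write $\Tor_i(M)$ for $\Tor_i^\nu(M,\F_p)$, and put $X=\Omega/Z$. The maps $d$ and $C$ give exact sequences of $\nu$-modules
\[
0\to Z\to\Omega\to X\to0,\qquad 0\to X(-1)\to Z\to\Omega\to0 .
\]
Let $i\le m$ and $j>i$. By Lemma~\ref{lm:omega}, the first sequence embeds $\Tor_i(X)_j$ into $\Tor_{i-1}(Z)_j$, and the second exhibits $\Tor_{i-1}(Z)_j$ as a quotient of $\Tor_{i-1}(X)_{j-1}$. Induction on $i$ shows that both $\Tor_i(X)_j$ and $\Tor_{i-1}(Z)_j$ vanish. In particular, $X$ is $m$-linear.

Next consider $N_{-1}$, which fits into the exact sequence
\[
0\to Z/\nu\xrightarrow{1-C}\Omega\to N_{-1}\to0 .
\]
For the same $i$ and $j$, the group $\Tor_i(N_{-1})_j$ embeds into $\Tor_{i-1}(Z/\nu)_j$. As $\nu$ is free on a generator of degree zero, the latter is a quotient of $\Tor_{i-1}(Z)_j=0$. So $N_{-1}$ is $m$-linear.

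Let $\zeta\in K$ be a primitive $p$-th root of unity. The quotient $(\zeta-1)^{p-1}/p$ is a unit with residue class $-1$. Hence the constant of Proposition~\ref{prop:BK} is $c=-b^{p-1}$, where $b$ is the residue class of $(\zeta-1)\pi^{-e/(p-1)}$. For $z\in Z$ we have $(1+cC)(b^pz)=b^p(1-C)z$. Multiplication by $b^p$ therefore identifies $N_{-1}$ with $N_c$.

For $p\mid s$ and $s\le e'$, the module $\gr^s$ is $M(-1)\otimes\Lambda(\theta_0)$ with $M=X$ or $M=N_c$. The claim follows in this case, because $\Tor^R(M\otimes\Lambda(\theta_0),\F_p)=\Tor^\nu(M,\F_p)$. The same formula shows that $D$ is $m$-linear over $R$.

Finally, let $p\nmid s$ and $s<e'$, and put $Y=D/\ker d_s$. Since $\ker d_s=\im d_s$, there is an exact sequence $0\to Y(-1)\to D\to Y\to0$. For $i\le m$ and $j>i$, it embeds $\Tor_i^R(Y,\F_p)_j$ into $\Tor_{i-1}^R(Y,\F_p)_{j-1}$. Thus $Y$ is $m$-linear, and $\gr^s\cong Y(-1)$ by \eqref{eq:gr}.
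\end{proof}

Write $A=A(K)$ and $T_b=\Tor_b^A(R,\F_p)$, where $R=A/U^1$. For each $R$-module $M$ there is a change of rings spectral sequence
\begin{equation}\label{eq:ss}
E^2_{a,b}=\Tor_a^R(M,T_b)\Longrightarrow\Tor^A_{a+b}(M,\F_p).
\end{equation}
If $T_b$ is concentrated in degree $b$, it is a trivial $R$-module, and then $E^2_{a,b}=\Tor_a^R(M,\F_p)\otimes T_b$.

Suppose that $\F_p$ is $m$-linear over $\nu$. We claim that $T_b$ is concentrated in degree $b$ for all $b\le m+1$. This is clear for $b=0$. Assume it for $b\le i$, where $i\le m$. By Lemma~\ref{lm:pieces} and \eqref{eq:ss} with $M=\gr^s$, the group $\Tor_i^A(\gr^s,\F_p)$ vanishes in degrees above $i+1$. The filtration of $U^1$ is finite, so the same is true of $\Tor_i^A(U^1,\F_p)=T_{i+1}$. This proves the claim.

Now take $M=\F_p$ in \eqref{eq:ss}. If $\nu$ is Koszul, the claim holds for every $m$. Each $E^2_{a,b}$ is then concentrated in degree $a+b$, so $A$ is Koszul.

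Conversely, let $A$ be Koszul. We show by induction that $\F_p$ is $m$-linear over $R$ for all $m$, the case $m=0$ being trivial. Assume this for some $m$. No differential enters $E_{m+1,0}$. Those that leave it land in subquotients of $E^2_{m+1-r,r-1}$ with $r\ge2$, and these are concentrated in degree $m$ by the claim. Hence, for $j>m+1$, the group $\Tor^R_{m+1}(\F_p,\F_p)_j$ survives to the limit. It is therefore a quotient of $\Tor^A_{m+1}(\F_p,\F_p)_j=0$, which completes the induction.
\end{proof}

Every field of characteristic $p$ is the residue field of a complete discretely valued field of characteristic zero containing a primitive $p$-th root of unity. Indeed, one may adjoin such a root to the fraction field of a Cohen ring, and this extension is totally ramified. We obtain a relation between the two forms of the conjecture.

\setcounter{corollary}{0}
\begin{corollary}
If $H^\bullet(G_F,\F_p)$ is Koszul for all fields $F$ of characteristic zero containing a primitive $p$-th root of unity, then $K^M_\bullet(k)/p$ is Koszul for all fields $k$ of characteristic $p$.
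\end{corollary}

We end by indicating where the method stops. A frame $V$ forces $A_2=A_1\cdot V$. Let $F$ be a function field of transcendence degree at least two, and let $V$ be finite-dimensional. Choose a divisor along which $V$ is represented by units. The tame symbol along it maps $A_1\cdot V$ to a finite-dimensional space, while it maps $A_2(F)$ onto an infinite-dimensional one. So $A(F)$ has no finite-dimensional frame. It would be interesting to know whether such fields admit quadratic Gr\"obner bases of another kind. By Theorem~\ref{th:residue}, a positive answer in characteristic $p$ would also settle the conjecture for the corresponding $p$-adic fields.

\end{document}
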